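\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\inv}{^{-1}}
\newcommand{\git}{/\!\!/}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The equivariant Oka principle]{A simple proof of Gromov's Oka principle\\ for equivariant maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kutzschebauch, L\'arusson, and Schwarz proved an Oka principle for equivariant maps from a Stein $G$-manifold to a $G$-Oka manifold when the source has finite stabilisers or a single slice type. We give a simpler proof, whose only input from Oka theory is the basic Oka principle for fibre bundles over Stein manifolds. It makes no case distinctions and yields the theorem, with approximation and jet interpolation, for every action of a reductive complex Lie group $G$, as they conjectured. It follows that a Stein $G$-Oka manifold is $G$-elliptic.
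\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Oka principle asserts that, for suitable targets, topology is all that can prevent a map from a Stein manifold from being deformed to a holomorphic one. Grauert established it for homogeneous targets, Gromov for elliptic targets \cite{Gromov1989}, and Forstneri\v c for what are now called Oka manifolds \cite{Forstneric2006}. We refer to \cite{Forstneric2017} for the general theory.

Reductive group actions entered the subject with the equivariant form of Grauert's theorem due to Heinzner and Kutzschebauch \cite{HK1995}. Kutzschebauch, L\'arusson, and Schwarz treated bundles of homogeneous spaces in \cite{KLS2018} and went beyond homogeneity in \cite{KLS2021}. There, for a reductive complex Lie group $G$, they called a complex $G$-manifold $Y$ a \emph{$G$-Oka} manifold if $Y^H$ is Oka for each reductive closed subgroup $H$ of $G$. We prove the following.

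\begin{theorem*}
Let $K$ be a maximal compact subgroup of a reductive complex Lie group $G$. Let $f$ be a continuous $K$-equivariant map from a Stein $G$-manifold $X$ to a $G$-Oka manifold $Y$.

{\rm (a)} There is a homotopy $f_\tau$, $\tau\in[0,1]$, of continuous $K$-equivariant maps such that $f_0=f$ and $f_1$ is holomorphic and $G$-equivariant.

{\rm (b)} Suppose that $f$ is holomorphic near $A\cup Z$, where $A$ is a $K$-invariant $\O(X)$-convex compact set and $Z$ is a $G$-invariant subvariety of $X$. Given an integer $\ell\geq 0$, we can arrange that every $f_\tau$ is holomorphic near $Z$, agrees with $f$ to order $\ell$ along $Z$, and is as close to $f$ on $A$ as we wish.
\end{theorem*}

The main theorem of \cite{KLS2021} consists of (a) and (b) when the stabilisers in $X$ are finite, for instance when $G$ is finite, and of (a) when $X$ has a single slice type. The statement above was conjectured there. More recently, the same authors proved a parametric Oka principle for arbitrary reductive actions, on possibly singular sources, under the stronger hypothesis that $Y$ is $G$-elliptic \cite{KLS2025}. We do not consider parameters.

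The proof in \cite{KLS2021} converts maps into sections of a branched map between quotient spaces, applies Forstneri\v c's Oka principle for such sections \cite{Forstneric2003}, and lifts the result back. It uses Heinzner's embedding theorem, so finitely and infinitely many Luna strata are handled separately. Approximation and jets are obtained by passing to an auxiliary Stein manifold, and the case of one slice type has its own proof, by reduction of structure groups. None of this is needed here.

We keep from \cite{KLS2021} the induction over the Luna strata of $X\git G$, and from \cite{HK1995} the use of a Kempf--Ness set. The simplification lies in the inductive step. Suppose that the problem has been solved near the hypersurface $\{g=0\}$ in a subvariety $T$ of $X\git G$. For a suitable $g$, the rest of $T$ is a Stein manifold $S$, over which equivariant maps on closed orbits are the sections of an ordinary bundle with Oka fibres. Since $1/g$ is holomorphic on $S$, a collar $a\leq|g|\leq b$ around the hypersurface is holomorphically convex in $S$. One application of the ordinary Oka principle therefore gives a solution on all of $S$ that is close to the old one on the collar. A Laurent expansion in $g$ then joins the two.

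Section \ref{s:background} states the results that we quote. Section \ref{s:extension} contains three extension lemmas, which adapt known arguments, and Section \ref{s:Laurent} the splitting lemma. The Main Theorem is proved in Section \ref{s:main}. In Section \ref{s:elliptic} we answer a question from \cite{KLS2025}.

\section{Quotients and Kempf--Ness sets} \label{s:background}

\noindent
A $K$-map is a continuous $K$-equivariant map. By the identity theorem, a holomorphic $K$-map between complex $G$-spaces, reduced or not, is a $G$-map. Averaging is always over $K$. A disconnected manifold is Oka if its components are. We begin with two non-equivariant theorems.

\begin{theorem}[{\cite[Theorem 5.4.4]{Forstneric2017}}] \label{t:Oka}
Let $\sigma_0$ be a continuous section of a holomorphic fibre bundle with Oka fibre over a Stein manifold $S$, holomorphic near an $\O(S)$-convex compact set $\Lambda$. There is a homotopy of continuous sections $\sigma_\tau$, as close to $\sigma_0$ on $\Lambda$ as we wish, with $\sigma_1$ holomorphic.
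\end{theorem}

(If the fibre is disconnected, use the components of the total space met by $\sigma_0$.)

\begin{theorem}[{\cite{Siu1976}, \cite[Theorem 2.1]{Forstneric2005}}] \label{t:Siu}
Let $N$ be a Stein subvariety of a complex manifold. Let $L$ be a compact set, possibly empty, that is holomorphically convex in some Stein neighbourhood, and suppose that $L\cap N$ is $\O(N)$-convex. Then $L\cup N$ has a Stein neighbourhood.
\end{theorem}

If $K$ acts on the manifold and preserves $L\cup N$, the neighbourhood $W$ can be taken invariant: $\bigcap_{k\in K}kW$ is open by compactness of $K$ and is pseudoconvex in $W$.

Let $\pi:X\to Q=X\git G$ be the categorical quotient (see \cite{Snow1982, HH1999}). The space $Q$ is Stein, and $\pi$ takes $G$-invariant subvarieties to subvarieties. Each fibre of $\pi$ contains one closed orbit. It has reductive stabilisers and lies in the closure of every other orbit in the fibre, and these have larger dimension. We call a compact subset of $Q$ \emph{convex} if it is $\O(Q)$-convex, and say that a map is defined \emph{over} $U\subset Q$ if it is defined on $\pi\inv(U)$.

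Let $\rho$ be a $K$-invariant real-analytic strictly plurisubharmonic exhaustion of $X$. Its Kempf--Ness set $R$, the zero set of the associated moment map $\mu$, is closed and $K$-invariant. Write $R_B=R\cap\pi\inv(B)$ for $B\subset Q$. The following facts are in \cite{HH1994}, \cite[\S 12]{HK1995}, and \cite{HH1999}.
\begin{enumerate}
\item[(R1)] On each fibre of $\pi$, the minimum of $\rho$ is attained exactly on $R$. For $x\in R$, the orbit $Gx$ is closed and $G_x$ is the complexification of $K_x$.
\item[(R2)] The map $R/K\to Q$ is a homeomorphism. In particular, $\pi|R$ is proper.
\item[(R3)] There is a $K$-equivariant strong deformation retraction $\kappa_t$, $t\in[0,1]$, of $X$ onto $R$ that preserves orbit closures and does not increase $\rho$.
\end{enumerate}
The retraction comes from the negative gradient flow of $|\mu|^2$, which is tangent to the $G$-orbits and decreases $\rho$ at a rate proportional to $|\mu|^2$.

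The slice theorem \cite{Snow1982} gives the Luna stratification of $Q$, which is locally finite and analytic. Thus an irreducible subvariety of $Q$ lies in a single stratum outside a proper subvariety. If $S$ is a connected submanifold of a stratum, the union $X_S$ of the closed orbits over $S$ is a submanifold of $X$ and a holomorphic $G$-bundle over $S$ with fibre $G/H$, say. Let $E_q$ be the set of $G$-maps from the closed orbit over $q\in S$ to $Y$. These sets form an associated holomorphic bundle $E\to S$ with fibre $Y^H$, which is Oka. We make the following identifications.
\begin{itemize}
\item Holomorphic sections of $E$ are holomorphic $G$-maps $X_S\to Y$.
\item Continuous sections of $E$ are $K$-maps $R_S\to Y$.
\end{itemize}
The second holds by (R2) and because $Y^{K_x}=Y^{G_x}$ for $x\in R$.

Finally, $Y$ is an equivariant absolute neighbourhood extensor \cite[Theorems 6.4 and 8.8]{Murayama1983}. Hence $K$-maps into $Y$ have the homotopy extension property with respect to closed invariant subsets of metrisable $K$-spaces. Fix a complete $K$-invariant Riemannian metric on $Y$. We say that $y$ is \emph{adjacent} to $y'$ if their distance is less than the injectivity radius at $y'$. This is an open condition on $(y,y')$. The shortest geodesic from $y$ to $y'$ then depends continuously and equivariantly on $(y,y')$, and all its points are adjacent to $y'$.

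\section{Equivariant extension} \label{s:extension}

\noindent
In this section, $Y$ may be any complex $G$-manifold. Call $L\subset X$ \emph{full} if $x\in L$, $\pi(y)=\pi(x)$, and $\rho(y)\leq\rho(x)$ imply $y\in L$. Examples are the sets $R_B$ and $\pi\inv(B)\cap\{\rho\leq b\}$, and unions of these. Full sets are $K$-invariant. The first lemma is a case of Heinzner's extension from orbit-convex sets \cite{Heinzner1991}.

\begin{lemma} \label{l:complexify}
Every neighbourhood of a full set $L$ contains a $K$-invariant open neighbourhood $O$ of $L$ such that $\pi(O)$ is open, $GO=\pi\inv(\pi(O))$, and each holomorphic $K$-map $\phi:O\to Y$ extends to a holomorphic $G$-map over $\pi(O)$ by the formula $\gamma x\mapsto\gamma\phi(x)$.
\end{lemma}

\begin{proof}
Let $O$ be the largest full subset of the given open neighbourhood. It is open because $\rho$ is an exhaustion. By (R1), $O$ contains $R_{\pi(O)}$, so $\pi(O)$ is open by (R2), and every orbit over $\pi(O)$ meets $O$.

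Suppose that $x,\gamma x\in O$, and write $\gamma=k\exp(i\xi)$ with $k\in K$ and $\xi$ in the Lie algebra of $K$. The function $\zeta\mapsto\rho(\exp(\zeta\xi)x)$ is subharmonic and independent of $\operatorname{Re}\zeta$, hence convex in $\operatorname{Im}\zeta$. So $\exp(\zeta\xi)x\in O$ for $0\leq\operatorname{Im}\zeta\leq1$. The identity $\phi(\exp(\zeta\xi)x)=\exp(\zeta\xi)\phi(x)$ holds for real $\zeta$ and therefore for $\zeta=i$. Thus $\phi(\gamma x)=\gamma\phi(x)$, and the extension is well defined.
\end{proof}

\begin{lemma} \label{l:exp}
Let $F$ be a holomorphic $K$-map from a Stein $K$-manifold $\Omega$ to $Y$. There is a holomorphic $K$-map $e$ from a neighbourhood of the zero section of $F^*TY$ to $Y$ such that $e(0_x)=F(x)$ and the fibre derivative of $e$ at $0_x$ is the identity.
\end{lemma}

\begin{proof}
Let $W\subset\Omega\times Y$ be an invariant Stein neighbourhood of the graph of $F$. Theorem B gives a holomorphic map $W\to F^*TY$, commuting with the projections to $\Omega$, that vanishes on the graph and whose derivative there in the $Y$-direction is the identity. Average it, invert it near the graph, and project to $Y$.
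\end{proof}

The third lemma is an equivariant version of \cite[Theorem 3.1]{Forstneric2005}, and we follow that proof.

\begin{lemma} \label{l:extend}
Let $B\subset C$ be convex compact sets in $Q$, and let $P$ be a Stein neighbourhood of $C$. Let $N$ be a closed $G$-invariant complex subspace of $\pi\inv(P)$, not necessarily reduced, and $h:N\to Y$ a holomorphic $G$-map. Let $F$ be a holomorphic $G$-map over a neighbourhood of $B$ that agrees with $h$ on $N$. Then there is a holomorphic $G$-map $F'$ over a neighbourhood of $B\cup(\pi(N)\cap C)$ that agrees with $h$ on $N$ and is as close to $F$ as we wish on a given compact subset of $\pi\inv(B)$.
\end{lemma}

\begin{proof}
Take $b$ so large that the $\O(X)$-convex compact set $L=\pi\inv(B)\cap\{\rho\leq b\}$ contains $R_B$ and the given set. The set $L'=L\cup R_{\pi(N)\cap C}$ is compact and full, and lies in $L\cup N$. Let $\Gamma$ be the graph over $L'$ of the map defined by $F$ and $h$.

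We may assume that the domain of $F$ is Stein. Its graph then has a Stein neighbourhood, in which the graph of $F|L$ is holomorphically convex. By Theorem \ref{t:Siu}, the union of the graphs of $F|L$ and $h$ has an invariant Stein neighbourhood $W$ in $\pi\inv(P)\times Y$.

The $K$-finite functions are dense in $\O(W)$. Hence there is a holomorphic $K$-map $\iota$ from $W$ to a finite-dimensional $K$-module $V$ that is an injective immersion on an invariant Stein neighbourhood $W_0\Subset W$ of $\Gamma$. By Theorem B and averaging, $d\iota(TW_0)$ has an invariant holomorphic complement in $W_0\times V$. On this complement, $(w,v)\mapsto\iota(w)+v$ is biholomorphic near $\Gamma$. So there is a holomorphic $K$-map $p$ from a neighbourhood of $\iota(\Gamma)$ in $V$ to $Y$ with $p(\iota(x,y))=y$ for $(x,y)$ near $\Gamma$.

By Theorem B and the Oka--Weil theorem for the ideal sheaf of $N$, there is a holomorphic map $\phi:\pi\inv(P)\to V$ that equals $\iota(x,h(x))$ on $N$ and approximates $\iota(x,F(x))$ on $L$. Averaging makes $\phi$ equivariant and preserves both properties. Now $p\circ\phi$ is a holomorphic $K$-map near $L'$, agrees with $h$ on $N$ there, and approximates $F$ on $L$. Lemma \ref{l:complexify} extends it to $F'$, and $F'=h$ on $N$ by equivariance.
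\end{proof}

\section{Laurent splitting} \label{s:Laurent}

\noindent
Gluing sprays by solving a nonlinear Cousin problem goes back to Gromov \cite{Gromov1989}; see also \cite{FP2000, Forstneric2006}. A contraction argument of the form used below appears in \cite[Section 2.2]{ADGWX2026}, where it is attributed to \cite{OpenAI2026}. On a collar around a hypersurface, the linear problem is solved by Laurent series. Let $\B$ be the open unit ball in $\C^n$.

\begin{lemma} \label{l:split}
Let $z$ be a closed embedding of a Stein space $P$ into the unit polydisc $\Delta^m$, and let $P'=z\inv(r\Delta^m)$, where $0<r<1$. Let $T$ be a subvariety of $P$, let $g\in\O(P)$, and let $U\subset P$ be a Stein open set containing $T\cap\{|g|<4\}$. Let $B$ be a compact subset of $U'=U\cap P'$.

For each $\epsilon\in(0,1)$ there is $\delta>0$ with the following property. If
\[ c:(T\cap U\cap\{|g|>1\})\times\B\to\C^n \]
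is holomorphic and $|c|<\delta$, then there are holomorphic maps $\alpha:U'\to\C^n$ and $\beta:T\cap P'\cap\{|g|>2\}\to\C^n$ such that $|\beta|<\epsilon$, $|\alpha|<\epsilon$ on $B\cup(T\cap U')$, and
\[ \alpha=\beta+c(\cdot,\beta)\quad\text{on } T\cap U'\cap\{|g|>2\}. \]
\end{lemma}

\begin{proof}
We use twice the following consequence of Theorem B and the open mapping theorem. A holomorphic function bounded by $\delta$ on a subvariety of a Stein space has an extension that is $O(\delta)$ on a given compact set.

The map $(z,g)$ embeds $T\cap\{1<|g|<4\}$ as a subvariety of $\Delta^m\times\{1<|w|<4\}$. So $c$ extends from there to a holomorphic map $\tilde c(z,w,t)$ which, with its $t$-derivative, is $O(\delta)$ on $\Omega\times\frac12\overline\B$, where $\Omega=r\Delta^m\times\{2<|w|<3\}$.

Laurent expansion in $w$ writes a bounded holomorphic map $a:\Omega\to\C^n$ as $a_++a_-$, with $a_+$ holomorphic for $|w|<3$ and $a_-$ for $|w|>2$. The operators $a\mapsto a_\pm$ are bounded in the supremum norms. Indeed, the Cauchy integral bounds $a_+$ for $|w|\leq\frac52$ and $a_-$ for $|w|\geq\frac52$, and their sum is $a$. So, for small $\delta$, the map $a\mapsto\tilde c(\cdot,-a_-)$ is a contraction of a fixed closed ball about $0$. Its fixed point $a$ is $O(\delta)$.

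Set $\beta=-a_-(z,g)$. On $T\cap U'$, define $\alpha$ as $a_+(z,g)$ where $|g|<3$ and as $\beta+c(\cdot,\beta)$ where $|g|>2$. The definitions agree because $a$ is a fixed point. Both $\alpha$ and $\beta$ are $O(\delta)$. Finally, extend $\alpha$ to $U'$ so that it is $O(\delta)$ on $B$.
\end{proof}

\section{Equivariant Oka principle for reductive group actions} \label{s:main}

\noindent
We take the data of part (b) of the Main Theorem; part (a) is the case $A=Z=\varnothing$. Let $Z_\ell$ be the subspace of $X$ defined by the $(\ell+1)$-st power of the ideal sheaf of $Z$. To agree to order $\ell$ along $Z$ is to agree on $Z_\ell$, and $f|Z_\ell$ is a holomorphic $G$-map.

Since $A$ is $\O(X)$-convex, there is a closed holomorphic embedding $\psi$ of $X$ into some $\C^k$ with $|\psi|<1$ on $A$ and $|\psi|>1$ outside an invariant neighbourhood of $A$ on which $f$ is holomorphic. We let $\rho$ be the average of $|\psi|^2-1$. Then $A\subset\{\rho\leq0\}$, and $f$ is holomorphic near $\{\rho\leq0\}$.

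A \emph{solution} over a compact set $B\subset Q$ is a pair $(u,F)$ such that:
\begin{itemize}
\item $u:R\to Y$ is a $K$-map with $u=f$ on $R\cap Z$;
\item $F$ is a holomorphic $G$-map over a neighbourhood of $B$ with $F=f$ on $Z_\ell$;
\item $u(x)$ is adjacent to $F(x)$ for all $x\in R_B$.
\end{itemize}
For $B\subset B'$, write $B\prec B'$ if the following holds. Given a solution $(u,F)$ over $B$ and a compact set $M\subset\pi\inv(B)$, there are solutions $(u',F')$ over $B'$ with $F'$ arbitrarily close to $F$ on $M$ and with $u'$ $K$-homotopic to $u$ relative to $R_B\cup(R\cap Z)$. This relation is transitive.

\begin{proposition} \label{p:main}
If $B\subset C$ are convex compact sets in $Q$ and $T$ is a subvariety of $Q$ containing $\pi(Z)$, then $B\prec B\cup(T\cap C)$. In particular, $B\prec C$.
\end{proposition}

\begin{proof}
If $T=\pi(Z)$, keep $u$ and apply Lemma \ref{l:extend} with $N=Z_\ell$ and $h=f$, noting that $R_T\subset Z$. Otherwise, let $T_i$ be the irreducible components of $T$ not contained in $\pi(Z)$. We use induction on $\max\dim T_i$.

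Choose $g\in\O(Q)$, not identically zero on any $T_i$, that vanishes on $\pi(Z)$, on the singular locus of $T$, and on a proper subvariety of each $T_i$ outside which $T_i$ lies in one Luna stratum. Let $T'=T\cap\{g=0\}$. Then $S=T\setminus T'$ is a disjoint union of Stein manifolds $T_i\setminus T'$, so we have $X_S$ and the bundle $E\to S$ of Section \ref{s:background}. The set $X_T=\pi\inv(T')\cup X_S$ is a subvariety of $X$, since the closed orbits over $T_i\setminus T'$ are singled out in $\pi\inv(T_i\setminus T')$ by a lower bound on $\dim G_x$.

By induction, $B\prec B\cup(T'\cap C)$. The latter set is convex: a point of $C$ outside it is separated from it by a function vanishing on $T'$ times a high power of a function separating the point from $B$. So we may assume that $T'\cap C\subset B$.

Let $(u,F)$ be a solution over $B$. It is still a solution over some convex compact neighbourhood $B_1$ of $B$. Choose a Stein open set $U$ with $B\subset U\subset B_1$. Choose an analytic polyhedron $P\Subset Q$ containing $C$, embedded as a subvariety of a polydisc, so small that $T'\cap\overline P\subset U$. After multiplying $g$ by a large constant and replacing $U$ by $U\cap P$, we have
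\[ T\cap P\cap\{|g|<4\}\subset U\subset P. \]
Choose $P'\supset C$ and $U'=U\cap P'$ as in Lemma \ref{l:split}. The compact set
\[ \Lambda=B_1\cap T\cap\{|g|\geq1\} \]
is $\O(S)$-convex, because $B_1$ is convex and $1/g\in\O(S)$.

\smallskip\noindent
\textbf{Claim 1.} There are a neighbourhood $U_1$ of $B_1$ and a holomorphic map $s:\pi\inv(U_1)\times3\B\to Y$, equivariant in the first variable, such that $s(\cdot,0)=F$, $s(x,t)=F(x)$ on $Z_\ell\times3\B$, and the induced map $t\mapsto s(q,t)\in E_q$ is a submersion at $0$ for all $q\in\Lambda$.

\smallskip\noindent
\textit{Proof of Claim 1.} We may assume that the domain of $F$ is Stein. For $x\in R_\Lambda$, the tangent space of $E_{\pi(x)}\cong Y^{G_x}$ at $F(x)$ consists of the $G_x$-fixed vectors in $T_{F(x)}Y$. Such a vector defines an equivariant section of $F^*TY$ on the closed orbit $Gx$. By Theorem B and averaging, this extends to an equivariant holomorphic section of $F^*TY$. Finitely many such sections $v_1,\ldots,v_n$ span these tangent spaces at all points of the compact set $R_\Lambda$. With $e$ as in Lemma \ref{l:exp}, put
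\[ s(x,t)=e\Big(g(\pi(x))^{\ell+1}\sum_j t_jv_j(x)\Big) \]
for $x$ near $R_{B_1}$ and $t$ small. Extend $s$ by Lemma \ref{l:complexify} and rescale $t$. This proves the claim.

\smallskip
Over a Stein neighbourhood of $\Lambda$ in $S$, choose a holomorphic subbundle $\mathscr L$ of the trivial bundle with fibre $\C^n$, complementary to the kernel of $\partial_ts|_{t=0}$. After a further rescaling of $t$, the map $\mathscr L_q\to E_q$, $v\mapsto s(q,t+v)$, is locally biholomorphic at $0$ for all $(q,t)\in\Lambda\times\overline\B$.

Moving along geodesics, with a cut-off function on $Q$, deform $u=u^0$ through $K$-maps $u^\tau$, adjacent to $F$ over $B_1$, to a map $u^1$ that equals $F$ over a neighbourhood $U_2\subset U_1$ of $B_1$. Let $\chi:Q\to[0,1]$ be continuous, supported in $U_2$, and equal to $1$ near $B_1$. Let $\theta:\C^n\to2\overline\B$ be the radial retraction. Define a continuous section of the pullback of $E$ to $S\times\C^n$ by
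\[ \sigma_0(q,t)=\begin{cases}s(q,\chi(q)\theta(t))&\text{if }q\in U_2,\\ u^1(q)&\text{otherwise.}\end{cases} \]
Then $\sigma_0(\cdot,0)=u^1$, and $\sigma_0=s$ near $\Lambda\times\overline\B$. Theorem \ref{t:Oka} gives a homotopy $\sigma_\tau$, close to $s$ on $\Lambda\times\overline\B$, with $\sigma_1$ holomorphic on $S\times\C^n$. Below, \emph{small} and \emph{close} refer to errors that can be made arbitrarily small by improving this approximation and the one in Lemma \ref{l:extend}.

\smallskip\noindent
\textbf{Claim 2.} There is a holomorphic $G$-map $F'$ over a neighbourhood of $B\cup(T\cap C)$, equal to $f$ on $Z_\ell$, and close to $F$ on $M\cup R_B\cup R_{T\cap C\cap U}$. Over $T\cap C\cap\{|g|\geq3\}$, it induces the section $\sigma_1(q,\beta(q))$ of $E$, where $\beta$ is small and continuous.

\smallskip\noindent
\textit{Proof of Claim 2.} By the inverse function theorem,
\[ \sigma_1(q,t)=s(q,t+c(q,t))\qquad\text{for } q\in T\cap U\cap\{|g|>1\},\ t\in\B, \]
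with a small holomorphic $c(q,t)\in\mathscr L_q$. Lemma \ref{l:split} provides $\alpha$ and $\beta$, and
\begin{equation}\label{e:match}
\sigma_1(q,\beta(q))=s(q,\alpha(q))\qquad\text{for } q\in T\cap U'\cap\{|g|>2\}.
\end{equation}
The $G$-map $F^\sharp(x)=s(x,\alpha(\pi(x)))$ is holomorphic over the open set $\{|\alpha|<1\}\subset U'$, which contains $B\cup(T\cap U')$. It equals $f$ on $Z_\ell$ and is close to $F$ on $M\cup R_B\cup R_{T\cap U'}$.

Let $N$ be the subspace of $\pi\inv(P')$ defined by the intersection of the ideal sheaves of $X_T$ and $Z_\ell$. Over $\{g\neq0\}$, it coincides with $X_S$. By \eqref{e:match}, the map $F^\sharp$ over $\{|\alpha|<1\}$ and the section $\sigma_1(\cdot,\beta)$ over $\{|g|>2\}$ define a holomorphic $G$-map $h:N\to Y$. Lemma \ref{l:extend}, applied to $F^\sharp$ and $h$ over $P'$, gives $F'$.

\smallskip\noindent
\textbf{Claim 3.} There is a $K$-homotopy, relative to $R_B\cup(R\cap Z)$, from $u$ to a map $u'$ that is adjacent to $F'$ over $B\cup(T\cap C)$.

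\smallskip\noindent
\textit{Proof of Claim 3.} Over $T\cap C\cap\{|g|\geq3\}$, let $w_\tau$ be the homotopy from $u$ to $F'$ formed by $u^\tau$ followed by $\sigma_\tau(q,\tau\beta(q))$. Over $U$, every $w_\tau$ is adjacent to $F'$. For the first half, this holds because the $u^\tau$ are adjacent to $F$ on the compact set $R_{B_1}$ and $F'$ is close to $F$. In the second half, $w_\tau$ and $F'$ are both close to $F$. In the same way, $u$ is adjacent to $F'$ over $B\cup(T\cap C\cap U)$.

Choose a continuous function $\lambda:B\cup(T\cap C)\to[0,1]$ that is $0$ on $B$ and where $|g|\leq3$, and is $1$ outside $U$. Consider the homotopy $w_{\tau\lambda}$ over $B\cup(T\cap C)$, understood to be $u$ where $\lambda=0$. Its final map is adjacent to $F'$ over $U$ and equal to $F'$ elsewhere. Since $g$ vanishes on $\pi(Z)$, we may extend it as the constant homotopy on $R\cap Z$. The homotopy extension property then extends it to $R$.

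\smallskip
The pair $(u',F')$ is the required solution.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $j\geq0$, let $M_j=\{\rho\leq j\}$ and $C_j=\pi(M_j)$, so $R_{C_j}=R\cap M_j$. Each $C_j$ is convex: if $q\notin C_j$, take a function in $\O(X)$ that is $1$ on $\pi\inv(q)$ and small on the $\O(X)$-convex set $M_j$, and average it.

Lemma \ref{l:complexify} extends $f$ from a neighbourhood of $M_0$ to a holomorphic $G$-map $F_0$ over a neighbourhood of $C_0$. By equivariance, $F_0=f$ on $Z_\ell$, so $(u_0,F_0)$ with $u_0=f|R$ is a solution over $C_0$. Proposition \ref{p:main} gives solutions $(u_j,F_j)$ over $C_j$ such that $F_{j+1}$ is close to $F_j$ on $M_j$, and $u_{j+1}$ is homotopic to $u_j$ relative to $R\cap(M_j\cup Z)$.

If the errors decrease fast enough, the $F_j$ converge to a holomorphic $G$-map $F:X\to Y$ with $F=f$ on $Z_\ell$, such that $f$ is adjacent and as close as we wish to $F$ on $M_0$, and $u_j$ is adjacent to $F$ on $R\cap M_j$ for every $j$. On any compact set, all but finitely many of the homotopies are constant. So they combine to a homotopy, relative to $R\cap(M_0\cup Z)$, from $f|R$ to a map adjacent to $F$ on all of $R$.

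Extend this homotopy to $D=R\cup M_0\cup Z$ so that it is constantly $f$ on $M_0\cup Z$, and follow it by the geodesic homotopy to $F$. Together with $f$ and $F$, this defines a $K$-map
\[ \Phi:\Sigma=(X\times\{0,1\})\cup(D\times[0,1])\to Y. \]
By (R3), the maps $\kappa_t\times\id$ preserve $\Sigma$. Hence $\Phi$ is homotopic to the restriction to $\Sigma$ of $\Phi\circ(\kappa_1\times\id)$, which is defined on all of $X\times[0,1]$. By the homotopy extension property, $\Phi$ extends to $X\times[0,1]$. We now have a $K$-homotopy $f_\tau$ from $f$ to $F$ that is constant on $Z$ and close to $f$ on $A$.

It remains to correct the jets of the intermediate maps. Apply Lemma \ref{l:exp} to $F$. Near $Z$ we have $f=e\circ a$, where $a$ is a $K$-equivariant holomorphic section of $F^*TY$ vanishing on $Z_\ell$. The holomorphic $K$-maps $h_\tau=e\circ((1-\tau)a)$ join $f$ to $F$ near $Z$ and equal $f$ on $Z_\ell$. Since $f_\tau=h_\tau$ on $Z$, there is an invariant neighbourhood of $Z$ in which $f_\tau$ is adjacent and uniformly close to $h_\tau$ for all $\tau$. Using an invariant cut-off function supported there, move $f_\tau$ along geodesics so that it equals $h_\tau$ near $Z$. This does not change $f_0$ or $f_1$, and completes the proof.
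\end{proof}

\begin{remark}
If $f$ is holomorphic only on $Z$, rather than near $Z$, the same proof with $\ell=0$ and without its last paragraph gives a homotopy that is constant on $Z$. This recovers part (a) of Theorems 4.1 and 5.6 of \cite{KLS2021}.
\end{remark}

\section{$G$-Oka implies $G$-elliptic for Stein manifolds} \label{s:elliptic}

\noindent
A $G$-manifold is \emph{$G$-elliptic} if it has a dominating spray that is defined on a holomorphic $G$-vector bundle and is equivariant. For finite groups, the following is \cite[Corollary 4.3]{KLS2021}, and the same deduction now works in general.

\begin{corollary}
Let $G$ be a reductive complex Lie group. Every Stein $G$-Oka manifold $Y$ is $G$-elliptic.
\end{corollary}

\begin{proof}
Lemma \ref{l:exp}, applied to the identity of $Y$, gives a map $e$ near the zero section $Z$ of the Stein $G$-manifold $TY$. Precomposing $e$ with the radial retraction onto a thin $K$-invariant disc bundle yields a $K$-map $TY\to Y$ that equals $e$ near $Z$. The Main Theorem with $\ell=1$ deforms it to a dominating equivariant spray.
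\end{proof}

In \cite[Remark 1.2(e)]{KLS2025}, the Koras--Russell cubic is shown to be $\C^*$-Oka, and it is asked whether it is $\C^*$-elliptic. The corollary shows that it is.

\begin{thebibliography}{99}

\bibitem{ADGWX2026} S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang, and S.-Y.~Xie. \textit{A local approximation characterization of Oka manifolds.} Preprint, 2026, arXiv:2610.10475.

\bibitem{Forstneric2003} F.~Forstneri\v c. \textit{The Oka principle for multivalued sections of ramified mappings.} Forum Math. \textbf{15} (2003), 309--328.

\bibitem{Forstneric2005} F.~Forstneri\v c. \textit{Extending holomorphic mappings from subvarieties in Stein manifolds.} Ann. Inst. Fourier \textbf{55} (2005), 733--751.

\bibitem{Forstneric2006} F.~Forstneri\v c. \textit{Runge approximation on convex sets implies the Oka property.} Ann. of Math. (2) \textbf{163} (2006), 689--707.

\bibitem{Forstneric2017} F.~Forstneri\v c. \textit{Stein manifolds and holomorphic mappings.} Second edition. Ergebnisse der Mathematik und ihrer Grenzgebiete (3), 56. Springer, 2017.

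\bibitem{FP2000} F.~Forstneri\v c and J.~Prezelj. \textit{Oka's principle for holomorphic fiber bundles with sprays.} Math. Ann. \textbf{317} (2000), 117--154.

\bibitem{Gromov1989} M.~Gromov. \textit{Oka's principle for holomorphic sections of elliptic bundles.} J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{Heinzner1991} P.~Heinzner. \textit{Geometric invariant theory on Stein spaces.} Math. Ann. \textbf{289} (1991), 631--662.

\bibitem{HH1994} P.~Heinzner and A.~Huckleberry. \textit{Invariant plurisubharmonic exhaustions and retractions.} Manuscripta Math. \textbf{83} (1994), 19--29.

\bibitem{HH1999} P.~Heinzner and A.~Huckleberry. \textit{Analytic Hilbert quotients.} Several complex variables, 309--349. MSRI Publications, 37. Cambridge University Press, 1999.

\bibitem{HK1995} P.~Heinzner and F.~Kutzschebauch. \textit{An equivariant version of Grauert's Oka principle.} Invent. Math. \textbf{119} (1995), 317--346.

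\bibitem{KLS2018} F.~Kutzschebauch, F.~L\'arusson, and G.~W.~Schwarz. \textit{An equivariant parametric Oka principle for bundles of homogeneous spaces.} Math. Ann. \textbf{370} (2018), 819--839.

\bibitem{KLS2021} F.~Kutzschebauch, F.~L\'arusson, and G.~W.~Schwarz. \textit{Gromov's Oka principle for equivariant maps.} J. Geom. Anal. \textbf{31} (2021), 6102--6127. With an erratum in arXiv:1912.07129.

\bibitem{KLS2025} F.~Kutzschebauch, F.~L\'arusson, and G.~W.~Schwarz. \textit{Parametric equivariant Oka principle.} Preprint, arXiv:2511.01189, version of September 2026.

\bibitem{Murayama1983} M.~Murayama. \textit{On $G$-ANR's and their $G$-homotopy types.} Osaka J. Math. \textbf{20} (1983), 479--512.

\bibitem{OpenAI2026} OpenAI. \textit{Every complex K3 surface is Oka.} Preprint, 2026, github.com/openai/math.

\bibitem{Siu1976} Y.-T.~Siu. \textit{Every Stein subvariety admits a Stein neighborhood.} Invent. Math. \textbf{38} (1976), 89--100.

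\bibitem{Snow1982} D.~M.~Snow. \textit{Reductive group actions on Stein spaces.} Math. Ann. \textbf{259} (1982), 79--97.

\end{thebibliography}

\end{document}
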